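\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Four pages suffice for projective-planar\\ and locally planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We extend Yannakakis's four-page theorem from the plane to other
  surfaces. Every projective-planar graph has a book embedding in four
  pages, and so does every graph embedded with large enough edge-width
  in a fixed surface, orientable or not. Both results are best
  possible. The previous bounds were six pages for the projective
  plane, by Ozeki, Nakamoto and Nozawa, and seven pages for locally
  planar graphs on orientable surfaces, by Nakamoto and Nozawa. For
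  arbitrary toroidal graphs, the same method lowers Endo's bound from
  seven pages to five.
\end{abstract}

\section{Introduction}

Bernhart and Kainen~\cite{BK79} started the systematic study of the
following way of drawing a graph.

\begin{definition}[Book embedding]
  A \emph{$k$-page book embedding} of a graph is a linear order of its
  vertices and a coloring of its edges with $k$ colors such that edges
  of the same color do not cross. Here $ab$ and $cd$ \emph{cross} if
  $a<c<b<d$. The \emph{page number} of the graph is the least such
  $k$.
\end{definition}

The page number is also called book thickness or stack number. It
arises in circuit layout and in sorting with stacks~\cite{CLR87}. Its
maximum over planar graphs is known. Yannakakis~\cite{Yan89} proved
that four pages suffice, and planar graphs that need four were given
by Yannakakis~\cite{Yan20} and by Bekos, Kaufmann, Klute, Pupyrev,
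Raftopoulou and Ueckerdt~\cite{BKK20}.

To our knowledge, the maximum had not been determined for any other
surface. For genus $g$, Heath and Istrail~\cite{HI92} obtained $O(g)$
pages and Malitz~\cite{Mal94} obtained $O(\sqrt g)$. Endo~\cite{End97}
proved that seven pages suffice on the torus. On the projective plane,
Ozeki, Nakamoto and Nozawa~\cite{ONN19} lowered an earlier bound of
nine pages to six. Nakamoto and Nozawa~\cite{NN16} showed that seven
pages suffice on every orientable surface if the embedding has large
enough face-width. In these last three cases the best lower bound is
four.

In this paper graphs are finite and simple, and surfaces are closed and
connected. The \emph{edge-width} of an embedded graph is the length of
a shortest non-contractible cycle, and is infinite if there is none.
For a triangulation it equals the face-width. A graph of large
edge-width is said to be \emph{locally planar}.

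In Section~\ref{sec:planar}, we embed planar pieces in four pages so
that prescribed parts of their boundary remain accessible in
prescribed pages. Peeling a planar graph into levels of alternating
direction is an idea of Heath~\cite{Hea84} and
Yannakakis~\cite{Yan89}. What we add is the control of the boundary.
Our induction does not assume the planar four-page theorem, which it
contains as a special case.

In Section~\ref{sec:proj}, we prove that the maximum page number of
projective-planar graphs is four (Theorem~\ref{th:proj}). In
Section~\ref{sec:local}, we prove the same for locally planar graphs
on every surface (Theorem~\ref{th:local}). As in~\cite{HI92}, the
graph is split into a planar part and bundles of homotopic edges. In
Section~\ref{sec:torus}, we show that every toroidal graph can be
embedded in four pages after deleting at most one vertex, and hence in
five pages (Theorem~\ref{th:torus}). We do not decide whether the
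maximum on the torus is four or five.

\section{Layouts of planar pieces}
\label{sec:planar}

\subsection{Strips, cones and ladders}

The following standard remark lets us work with triangulations.

\begin{lemma}
\label{lem:triangulate}
A graph embedded with edge-width at least $k\ge3$ is a subgraph of a
triangulation of the same surface with edge-width at least $k$.
\end{lemma}

\begin{proof}
  Add paths of length $k$ until every face is an open disk whose
  boundary walk has length at least three. In each face, draw $k$
  nested cycles of the same length as that walk. Join consecutive
  layers by triangulated prisms, and the last layer to a central
  vertex. A cycle of length less than $k$ either stays in one face or
  avoids the central vertices. In the second case it projects to a
  homotopic closed walk of the previous graph that is no longer. So it
  is contractible.
\end{proof}

A \emph{disk} is a plane graph bounded by a cycle whose inner faces are
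triangles. A \emph{strip} with \emph{poles} $s\ne t$ is a chain of
disks and single edges, each attached to the next at one boundary
vertex, that leads from $s$ to $t$. Its boundary consists of two paths
directed from $s$ to $t$, its \emph{sides}. A \emph{cone} is a disk $K$
whose boundary is written $za_1\ldots a_m$. We call $z$ its \emph{apex}
and $a_1\ldots a_m$ its \emph{base}. Then $K-z$ is a strip. Its sides
are the base and the \emph{link} of $z$, that is, the path formed by
the neighbors of $z$. A set of edges between two directed paths is a
\emph{ladder} if it contains no two edges $ab$, $a'b'$ with $a$ strictly
before $a'$ and $b$ strictly after $b'$.

A \emph{layout} is a four-page book embedding. Crossings are unchanged
if the order is reversed or shifted cyclically. An edge \emph{covers}
the vertices that lie strictly between its ends. A vertex is
\emph{$c$-free} if no edge of color $c$ covers it. We often use two
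immediate facts.

\begin{itemize}
\item Put two layouts side by side, with a path increasing in one and
  a path decreasing in the other. A ladder between these paths can be
  added in color $c$ if all its ends are $c$-free.
\item Suppose that $s$ is the first vertex and that all its edges have
  color $c$. Once $s$ is deleted, its neighbors are $c$-free. So its
  edges can be reattached in color $c$ to any position outside the
  layout, or to the last vertex. Identifying the poles of a strip in
  this way is called \emph{closing} it.
\end{itemize}

\subsection{Peeling}

\begin{lemma}
\label{lem:peel}
Let $xa_1\ldots a_my$ be a path on the boundary of a disk, with
$m\ge1$, and let $A=a_1\ldots a_m$. There are a path $A'=z_0\ldots z_k$
from $x$ to $y$, disjoint from $A$, and indices
$1=j_{-1}\le j_0\le\dots\le j_k=m$, such that the region between $xAy$
and $A'$ consists of
\begin{itemize}
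\item the faces $z_iz_{i+1}a_{j_i}$ for $0\le i<k$, and
\item a cone with apex $z_i$ and base $a_{j_{i-1}}\ldots a_{j_i}$ for
  each $i$ with $j_{i-1}<j_i$.
\end{itemize}
\end{lemma}

\begin{proof}
  We use induction on the number of faces. Let $a_{j_0}$ be the last
  neighbor of $x$ on $A$. If $j_0>1$, remove the cone cut off by
  $xa_{j_0}$. Let $xa_{j_0}z_1$ be the remaining face on this edge. By
  the choice of $j_0$ we have $z_1\notin A$. If $z_1=y$ we are done,
  and the edge $ya_{j_0}$ cuts off the last cone if $j_0<m$. Otherwise
  remove this face, and apply induction to the path
  $z_1a_{j_0}\ldots a_my$ in the remaining disk that contains it. The
  resulting path avoids $x$, which has no neighbor on $A$ in that
  disk.
\end{proof}

We call this \emph{peeling $A$ from $x$ to $y$}, and $A'$ is the
\emph{next level}. Every vertex of $A'$ has a neighbor on $A$. The
\emph{run} $R(A)$ is the union of $A$ and of the cones without their
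apexes. It is a strip, or a single vertex if $m=1$. One of its sides is
$A$, and we denote the other by $A^*$. The edges between $A^*$ and $A'$
form a ladder.

A boundary cycle $Z$ of a triangulated annulus can be peeled too. Cut
the annulus along a shortest path $r_0r_1\ldots$ from $Z$ to the other
boundary cycle, and peel $Z$ between the two copies of $r_1$. The next
level is then a cycle, homotopic to $Z$ and disjoint from it. If $r_1$
is the apex of two cones, we merge them. Every base is a path, since
there are no multiple edges.

\subsection{Layouts of strips}

The next lemma is our main tool. Its hypothesis always holds for $j=t$.
Other choices of $j$ are only needed in Section~\ref{sec:torus}.

\begin{lemma}
\label{lem:strip}
Let $D$ be a strip with poles $s,t$ and sides $P,Q$. Let $j$ be a
vertex of $Q$ such that no edge of $D-s$ joins a vertex of $Q$ before
$j$ to a vertex of $Q$ after $j$. Then $D$ has a layout with colors
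$\pi,\alpha,\beta,\omega$ such that:
\begin{enumerate}
\item $s$ is first, $t$ is last, and both sides are increasing;
\item all the edges at $s$ have color $\omega$;
\item the vertices of $P$ are $\pi$-free, those of $Q[s,j]$ are
  $\alpha$-free, and those of $Q[j,t]$ are $\beta$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on the number of vertices. Say that a color is
  \emph{reserved} at a vertex if item~3 requires the vertex to be free
  in it. A single edge is trivial. If $D$ has a cut vertex, we
  concatenate layouts of its two parts, replacing $j$ by the nearest
  pole in a part that does not contain it. So let $D$ be a disk. We may
  assume that $Q$ has an inner vertex. Indeed, otherwise nothing is
  required of $Q$, and we exchange the sides, take $j=t$ and rename the
  colors.

  For $q\in Q$, let $\kappa(q)=\beta$ if $q$ is before $j$, and
  $\kappa(q)=\alpha$ otherwise. Let $\bar\kappa(q)$ be the other color
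  of $\{\alpha,\beta\}$. The hypothesis on $j$ gives the following.
  \begin{itemize}
  \item[$(*)$] If an edge joins $q\in Q-s$ to a later vertex of $Q$,
    and $q'$ lies between them on $Q$, then $\kappa(q')=\kappa(q)$ and
    this color is not reserved at $q'$.
  \end{itemize}

  \emph{Cells.} A \emph{rung} is an edge between inner vertices of $P$
  and $Q$. The rungs are linearly ordered from $s$ to $t$. We cut $D$
  along some of them into \emph{cells}. A cell has boundary
  $xa_1\ldots a_mb_n\ldots b_1$, where $A=a_1\ldots a_m$ and
  $B=b_1\ldots b_n$ are subpaths of different sides.

  In the first cell $x=s$, $A\subseteq Q$ and $B\subseteq P$. A cell
  ends at the first subsequent rung $a_mb_n$ that is not incident to
  $x$. In the next cell, $a_m$ plays the role of $x$, the new $A$ starts
  at $b_n$, and the new $B$ starts at the successor of $a_m$. If there
  is no such rung, the cell is the last one, $b_n=t$, and $a_m$ is the
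  predecessor of $t$ on the side of $A$.

  Thus $A\subseteq Q$ in odd cells and $A\subseteq P$ in even cells. In
  every cell, all the edges between $A$ and $B$ are incident to $b_n$.
  Except in the last cell, $a_mb_n$ is the only such edge. In each cell
  we rename the four colors as follows:
  \[
  \begin{array}{l|cccc}
     & \lambda & c_A & c_B & \mu\\ \hline
    \text{odd cell} & \omega & \pi & \bar\kappa(a_m) & \kappa(a_m)\\
    \text{even cell} & \kappa(x) & \bar\kappa(x) & \pi & \omega
  \end{array}
  \]
  The color $\mu$ of a cell is the color $\lambda$ of the next one.

  \emph{One cell.} Peel $A$ from $x$ to $b_n$. The next level meets $B$
  only in $b_n$. Remove $b_n$ from it to get a path $A'$ from $x$ to
  some vertex $w$. If $w\ne x$, peel $B$ from $x$ to $w$ in the rest of
  the cell. The next level $B'$ and the path $A'$ are the sides of a
  strip $F$. If $w=x$, let $F=\{x\}$. In that case the rest of the cell
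  is an edge or a cone with apex $x$ and base $B$, and $R(B)$ denotes
  it without $x$.

  The edges of the cell that are not in $R(A)$, $F-x$ or $R(B)$ are
  called \emph{long}. Those at $x$ get color $\lambda$. Those between
  $R(A)$ and $b_n$ get color $\mu$. Those between $F-x$ and $R(A)$
  (resp.\ $R(B)$) get color $c_A$ (resp.\ $c_B$).

  In each cone, the edges at the apex have one color $c$. This color is
  not reserved at any inner vertex of the base. This is clear from the
  table, except when the base is in $Q$ and $c\in\{\alpha,\beta\}$. Then
  the apex is $x\in Q-s$ or $t$, and $(*)$ applies. By induction, the
  cone without its apex has a layout in which the base is increasing
  from the first to the last vertex, the reserved colors are respected,
  and the link is $c$-free. Concatenating gives layouts of $R(A)$ and
  $R(B)$.

  Also by induction, $F$ has a layout from $x$ to $w$ in which the edges
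  at $x$ have color $\lambda$, the side $A'$ is $c_A$-free, and the side
  $B'$ is $c_B$-free. We order the cell without $x$ as
  \[
    R(A),\quad F-x\ \text{reversed},\quad R(B),
  \]
  with $x$ somewhere to the left. The long edges of color $c_A$ are
  nested, as are those of color $c_B$. Those of color $\lambda$ form a
  star, as do those of color $\mu$. Every long edge ends at vertices
  that are free in its color within their own piece. So no two edges of
  the cell with the same color cross.

  \emph{All the cells.} Put $s$ first and concatenate these orders.
  Consecutive ones share their end vertex $b_n$. Items~1 and~2 hold.
  The only edges of a cell that leave its interval are those at $x$.
  After the first cell, $x$ is the last vertex of the previous run
  $R(A)$. These edges pass over the rest of the previous cell, and the
  only long edge of their color in that cell is the rung at $x$. So we
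  have a layout.

  It remains to check item~3 for long edges. Among the vertices of
  $P\cup Q$, an edge of color $c_A$ covers only vertices of $A$, and an
  edge of color $c_B$ only vertices of $B$. The table allows both. The
  color $\omega$ is reserved nowhere. The remaining long edges have
  color $\mu$ in an odd cell or $\lambda$ in an even cell, and these
  colors are not reserved on $P$. The vertices of $Q$ that they cover
  lie between $t$ and a neighbor of $t$ on $A$, or between $x$ and a
  neighbor of $x$ on $B$. We conclude by $(*)$.
\end{proof}

A plane triangulation is a strip, so Lemma~\ref{lem:strip} contains the
theorem of~\cite{Yan89}. It also handles the inside of a triangle.

\begin{lemma}
\label{lem:triangle}
Consider a disk bounded by a triangle $xyz$, and three distinct colors.
The graph induced by the inner vertices has a layout in which the
neighbors of $x$, $y$ and $z$ are free in the first, second and third
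color, respectively.
\end{lemma}

\begin{proof}
  If there is an inner vertex, deleting $y$ and $z$ leaves a strip with
  first pole $x$. Its sides consist of the neighbors of $y$ and of the
  neighbors of $z$. Apply Lemma~\ref{lem:strip} and delete $x$.
\end{proof}

\subsection{Layouts of cones}

For a cone, the reserved color can change at an arbitrary vertex of the
base.

\begin{lemma}
\label{lem:cone}
Let $K$ be a cone with apex $z$ and base $a_1\ldots a_m$, and let
$1\le j\le m$. Then $K-z$ has a layout with colors
$\alpha,\beta,\rho,\sigma$ such that:
\begin{enumerate}
\item $a_1$ is first, $a_m$ is last, and the base is increasing;
\item the neighbors of $z$ are $\rho$-free;
\item $a_i$ is $\alpha$-free for $i\le j$ and $\beta$-free for $i\ge j$;
\item no edge of color $\alpha$ or $\beta$ joins $a_j$ to an earlier
  vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $m$. If $j\in\{1,m\}$, apply
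  Lemma~\ref{lem:strip} with $s=a_j$ and $\omega=\sigma$, and reverse
  the order if $j=m$. So let $1<j<m$.

  We may assume that $a_1a_m$ is not an edge. Otherwise, subdivide it
  and join the new vertex to the third vertex of each of its two faces.
  This does not change $m$. At the end we delete the new vertex and
  restore $a_1a_m$ in color $\sigma$.

  Suppose first that $a_1$ has no neighbor $a_k$ with $k\ge j$. Peel
  $A=a_2\ldots a_m$ from $a_1$ to $z$, with next level $A'$. The rest of
  $K$ is the edge $a_1z$ or a cone with apex $z$ and base $A'-z$. Let
  $F$ be this rest without $z$. By Lemma~\ref{lem:strip}, it has a
  layout starting with $a_1$ in which the edges at $a_1$ have color
  $\beta$, the path $A'-z$ is $\sigma$-free, and the neighbors of $z$
  are $\rho$-free. We use the order
  \[
    a_1,\quad F-a_1\ \text{reversed},\quad R(A).
  \]
  All the edges at $a_1$ get color $\beta$, and those between $F-a_1$
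  and $R(A)$ get color $\sigma$.

  The cone with apex $a_1$, if there is one, has its base before $a_j$.
  Lay it out by Lemma~\ref{lem:strip} with $\beta$-free link and
  $\alpha$-free base. Lay out the other cones by induction, replacing
  $a_j$ by the nearest vertex of their base. When the apex is not $z$,
  exchange $\rho$ and $\sigma$. The edges between $F-a_1$ and $R(A)$ are
  nested and have $\sigma$-free ends. The edges at $a_1$ have
  $\beta$-free ends within their pieces, and stop before $a_j$. So all
  the items hold.

  Suppose now that $a_1$ has a neighbor $a_k$ with $j\le k<m$. By
  planarity, $a_m$ has no neighbor $a_l$ with $l<j$. We make the mirror
  construction. Peel $a_{m-1}\ldots a_1$ from $a_m$ to $z$, put $F$
  after the run, and give color $\alpha$ to the edges at $a_m$. These
  edges do not cover $a_j$, and can only reach it from the right. The
  induction hypothesis is applied to the cones with the original
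  direction of the base, so item~4 holds again.
\end{proof}

By items~3 and~4, no edge of color $\alpha$ or $\beta$ passes over the
gap just before $a_j$. By symmetry, we can ask for the gap just after
$a_j$ instead.

\section{The projective plane}
\label{sec:proj}

Let $G$ be a triangulation of the projective plane and
$\Delta\subseteq G$ a disk. The complement of $\Delta$ is a M\"obius
band. A \emph{chord} of $\Delta$ is an edge outside $\Delta$ with both
ends on $\Delta$. It either cuts a disk off the M\"obius band, or does
not separate the band. In the second case it is \emph{essential}.

\begin{lemma}
\label{lem:pinch}
There are a disk $\Delta$ without chords and a face $xyv$, with $xy$ on
the boundary of $\Delta$ and $v\notin\Delta$, such that
$\Delta\cup xyv$ has an essential chord $vj$.
\end{lemma}

\begin{proof}
  A face has no chord, so there is a maximal disk $\Delta$ without
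  essential chords. It has no chord at all, since the disk cut off by a
  chord could be added to it. Let $xyv$ be the outer face on a boundary
  edge $xy$. Then $v\notin\Delta$. By maximality $\Delta\cup xyv$ has an
  essential chord, which must be incident to $v$.
\end{proof}

\begin{theorem}
\label{th:proj}
Every projective-planar graph has page number at most four, and this
bound is attained.
\end{theorem}

\begin{proof}
  The lower bound holds already for planar graphs~\cite{BKK20,Yan20}.
  For the upper bound, let $G$ be a triangulation and apply
  Lemma~\ref{lem:pinch}. The boundary of $\Delta$ consists of a path
  $Z_1$ from $x$ to $j$, a path $Z_2$ from $j$ to $y$, and the edge
  $yx$. Cut the complement of $\Delta\cup xyv$ along $vj$, and let $s,t$
  be the two copies of $v$. Since this complement is a M\"obius band, we
  get a disk with sides $sZ_1t$ and $sZ_2t$. It has no edge between
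  $Z_1$ and $Z_2$.

  Peel $Z_1$ and then $Z_2$, both from $s$ to $t$. The next levels $P$
  and $Q$ are the sides of a strip $M$. Adding the two runs to $\Delta$
  gives a disk $\Delta^*$, bounded by $Z_1^*$, $Z_2^*$ and $yx$. The
  edges outside $\Delta^*$ and $M$ form a ladder between $Z_1^*$ and $P$
  and a ladder between $Z_2^*$ and $Q$.

  Let $p$ and $p'$ be the last neighbors of $s$ on $Z_1^*$ and $Z_2^*$,
  respectively. Read the boundary of $\Delta^*$ as a path from $p$ to
  its predecessor $p^-$, and regard the ladder edges at $s$ as edges at
  $t$. Apart from $vp$, the ladder edges now form a ladder $L_1$ between
  $p\ldots p'$ and $P-s$, and a ladder $L_2$ between $p'\ldots p^-$ and
  $Q-s$.

  Add a temporary apex adjacent to $p$ and $p^-$. By
  Lemma~\ref{lem:cone}, $\Delta^*$ has a layout starting with $p$ in
  which the boundary path is increasing, $p\ldots p'$ is $1$-free, and
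  $p'\ldots p^-$ is $2$-free. By Lemma~\ref{lem:strip}, $M$ has a layout
  in which $P$ is $1$-free, $Q$ is $2$-free, and the edges at $s$ have
  color $3$. Close $M$, reverse it, and put it after $\Delta^*$. We can
  add $L_1$ in color $1$ and $L_2$ in color $2$. Finally, $vp$ joins the
  first vertices of the two pieces, so we can add it in color $3$.
\end{proof}

\section{Locally planar graphs}
\label{sec:local}

In this section, $\Sigma$ is a fixed surface other than the sphere and
the projective plane.

\subsection{A cubic scheme}

If $\Sigma$ is orientable, let $S=\Sigma$. Otherwise, cut $\Sigma$
along the disjoint one-sided curves of its crosscaps and close each
hole with a \emph{cap}, to get a sphere $S$.

We draw a cubic multigraph $\Gamma$ on $S$ and color its edges. On the
torus, $\Gamma$ is the theta graph (two vertices joined by three edges)
embedded with one face, and its edges have colors $1,2,3$. Otherwise,
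start with a tree whose inner vertices have degree three and which has
one leaf for each handle or cap. Color it with $1$ and $2$ so that both
colors occur at every inner vertex. For a cap, attach to the leaf a
loop of color $3$ that surrounds the cap. For a handle, draw on it a
theta graph as above, and identify the leaf with the midpoint of its
edge of color $3$.

Apart from the faces containing the caps, $\Gamma$ has a single face,
which is an open disk. Moreover:
\begin{itemize}
\item[(a)] at least two colors occur at every vertex;
\item[(b)] no two edges of the same color alternate along the boundary
  of this face.
\end{itemize}
Indeed, the edges of the tree are bridges and alternate with no edge.
Each handle contributes one block $c\,a\,b\,c\,c'\,a\,b\,c'$ to the
boundary, where $a,b,c,c'$ have colors $1,2,3,3$.

Next we draw a graph $H$ on $\Sigma$. In the large face of $\Gamma$,
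draw a cycle $Z_0$ that follows the boundary closely, and a cycle $Z_1$
inside it. A \emph{rectangle} over an edge $e$ of $\Gamma$ is a thin
quadrilateral crossing $e$. Its \emph{top} is an arc of $Z_0$. Its
\emph{bottom} is an arc of $Z_0$ or, if $e$ is a loop, of the
corresponding one-sided curve.

Draw seven rectangles over each edge that is not a loop. For a loop,
choose a short interval $I$ of its one-sided curve $C$. The loop passes
twice along $I$, and this divides the rest of it into three stretches.
Draw seven rectangles over each stretch. Draw also three
\emph{auxiliary} rectangles $\rho_1,\rho_2,\rho_3$ whose bottoms lie in
this order on $I$, with $\rho_2$ on one side of $I$ and $\rho_1,\rho_3$
on the other. All the rectangles are disjoint. Finally, join each top
or bottom that lies on $Z_0$ to $Z_1$ by a \emph{spoke}, the spokes
being disjoint.

The graph $H$ consists of $Z_0$, $Z_1$, the one-sided curves, the
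boundaries of the rectangles and the spokes. We draw it with maximum
degree three, so that the following form of a theorem of Robertson and
Seymour applies (see also~\cite[Section~5.9]{MT01}).

\begin{theorem}[\cite{RS88}]
\label{th:RS}
Let $H$ be a graph of maximum degree three embedded in a surface other
than the sphere. Every graph embedded in that surface with large enough
face-width contains a subdivision of $H$, embedded in the same way up
to a homeomorphism of the surface.
\end{theorem}

\subsection{Growing a disk}

Let $G$ be a triangulation of $\Sigma$ that contains such a
subdivision, for which we keep the same notation. Let $\Delta$ be the
disk bounded by $Z_0$. We enlarge it in several steps.

\begin{lemma}
\label{lem:push}
The top of a rectangle can be pushed into the rectangle, keeping its
ends fixed and avoiding the bottom, so that one of its edges forms a
face with a vertex of the bottom.
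\end{lemma}

\begin{proof}
  Among the paths of the rectangle that join the ends of the top and
  avoid the bottom, take one that cuts off as many faces as possible.
  Some edge of it is not on a lateral side, and so has a face below it.
  If the third vertex of that face were not on the bottom, a detour
  through it or a shortcut to it would cut off more faces.
\end{proof}

Apply Lemma~\ref{lem:push} to each rectangle that is not auxiliary, and
add to $\Delta$ the part that is cut off. In each of them, select one
edge from the new top to the bottom. The ends on $\Delta$ of the
selected edges are called \emph{anchors}. Using the tops, the bottoms
and the spokes, we can join the anchors to $Z_1$ by disjoint paths of
$\Delta$.

Consider now a one-sided cycle $C$ of the subdivision. Enlarge $\Delta$
in $\rho_1$ and $\rho_3$ to get edges from $\Delta$ to vertices $l,r$
of $I$. These edges bound a disk together with $C[l,r]$ and a path $A$
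on the boundary of $\Delta$. Peel $A$ from $l$ to $r$, and replace
$C[l,r]$ by the next level $A'$. Extend the lateral sides of $\rho_2$
along the old cycle, one towards $l$ and one towards $r$, until they
meet $A'$. This gives a rectangle with its bottom on $A'$, in which we
enlarge $\Delta$ by Lemma~\ref{lem:push}. We obtain a vertex $v$ of $C$
with at least two neighbors in $\Delta$ on one side of $C$. As
$v\in A'$, it also has a neighbor in $\Delta$ on the other side.

Cut along these cycles $C$ and use wheels as caps, which gives a
triangulation of $S$. For each $C$, let $v'$ be the copy of $v$ with
the two neighbors above, and $v''$ the other copy. Finally, enlarge
$\Delta$ and the caps to a maximal family of pairwise disjoint disks,
keeping their names. Let $Z$ be the boundary of $\Delta$. A
\emph{chord} is now an edge outside these disks with both ends on them.

\begin{lemma}
\label{lem:structure}
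The chords form one ladder for each edge of $\Gamma$, containing the
edges selected over it. Consecutive chords of a ladder lie on a common
face. At each vertex of $\Gamma$, the three extreme chords form a
triangle that bounds a disk. These faces and disks make up the
complement of $\Delta$ and the caps.
\end{lemma}

\begin{proof}
  The selected edges are still chords. This is clear for an edge
  between $\Delta$ and a cap. Any other selected edge forms with
  $\Delta$ a cycle that bounds no disk avoiding the caps.

  Contract each disk of the family to a point. The selected edges form
  the dual map of $\Gamma$ with its edges multiplied, so its faces are
  digons and triangles. No chord cuts off a monogon, since the monogon
  could be added to one of the disks. Thus every other chord is
  parallel to a side of the face that contains it. So all the chords
  together delimit digons, and one triangle for each vertex of
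  $\Gamma$.

  Undo the contraction. Suppose that one of these regions is incident
  to a boundary edge of a disk. By maximality, the outer face on this
  edge has its third vertex on one of the disks. So the region is this
  face, and it is bounded by at most two chords. This happens for every
  digon, as there are no multiple edges, and it cannot happen for a
  triangle.
\end{proof}

We call the triangles of Lemma~\ref{lem:structure} \emph{central}.
Direct $Z$, and \emph{mark} on it the corners of the central triangles.
They divide $Z$ into arcs, which correspond to the edge sides along the
large face of $\Gamma$. Give each arc the color of its edge. For each
cap, mark also the last neighbor $p$ of $v'$ and the last neighbor $p'$
of $v''$ on the arc of its loop. This divides that arc into three, and
we recolor the middle one with $1$. By construction, every arc between
consecutive marked vertices contains at least seven anchors, counting
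its ends.

\subsection{The layout}

\begin{theorem}
\label{th:local}
For every surface there is an integer $r$ such that every graph embedded
in it with edge-width at least $r$ has page number at most four. For no
$r$ can four be replaced by three.
\end{theorem}

\begin{proof}
  A planar graph of page number four can be drawn in a face of any
  embedded graph, which proves the second statement. For the first one,
  the sphere and the projective plane are covered by
  Lemma~\ref{lem:strip} and Theorem~\ref{th:proj}. By
  Lemma~\ref{lem:triangulate} and Theorem~\ref{th:RS}, it remains to
  consider a triangulation $G$ decomposed as above. We place its
  vertices on a circle, with $Z$ in its cyclic order.

  \emph{The gaps.} Consider a central triangle. Each of its edges is an
  extreme chord of a ladder, and exactly one of its ends is incident to
  the next chord. So at most one corner is incident to the next chord
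  in both of its ladders. By (a), at least two corners lie on $Z$
  between arcs of different colors. Hence we can name the triangle
  $xyz$ so that $x\in Z$, the arcs at $x$ that carry $xy$ and $xz$ have
  colors $\alpha\ne\beta$, and $xy$ is the only chord of its ladder at
  $x$. We \emph{reserve} the gap next to $x$ on the side of the arc of
  color $\alpha$. For each cap, we also reserve the gap just before $p$.

  \emph{The disk $\Delta$.} Peel $Z$ in the annulus between $Z$ and
  $Z_1$. A path of $\Delta$ from the base of a cone to $Z_1$ contains the
  apex or an end of the base. So a base contains at most three anchors.
  It follows that each base contains at most one marked vertex, and that
  the base of some cone $K_0$ contains none.

  Lay out each cone without its apex by Lemma~\ref{lem:strip}
  or~\ref{lem:cone}, so that the link is $4$-free and each vertex of the
  base is free in the colors of its arcs. Lemma~\ref{lem:cone} also
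  ensures that no edge passes over a reserved gap in either color of
  its marked vertex. For $K_0$ we use Lemma~\ref{lem:strip}, so that the
  edges at its first vertex $a$ have one color $\omega\ne4$. Concatenate
  these layouts around the circle.

  Let $z_0\ldots z_{k-1}$ be the next level, where $z_0$ is the apex of
  $K_0$. The disk that it bounds is a strip with poles $z_0$ and
  $z_{k-1}$. Lay it out with $z_0\ldots z_{k-1}$ being $4$-free, reverse
  it, and insert it just after $a$. Give $az_0$ color $\omega$. Give
  color $4$ to the other edges between this disk and the run. They are
  nested, as one sees by reading the circle from $z_{k-1}$ to $a$. We
  now have a layout of $\Delta$. Each of its edges of color $1$, $2$ or
  $3$ stays within the interval of one cone, and covers there no vertex
  of an arc of its color.

  \emph{The ladders from $\Delta$ to itself.} Give each of them the
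  color of its edge of $\Gamma$. Since $S$ is orientable, such a ladder
  traverses its two arcs in opposite directions along $Z$, so its chords
  are nested. By (b), two ladders of the same color do not cross.

  \emph{The crosscaps.} Removing the wheel from an enlarged cap and
  gluing back along $C$ gives a strip $M$ with its poles identified at
  $v$. Its sides are the two boundary paths of the cap between $v'$ and
  $v''$. The ladder of the loop traverses both from the same pole $s$ to
  the other pole $t$. As $v'$ has at least two neighbors on $Z$, the edge
  $v'p$ is the first chord at $p$.

  This is the situation in the proof of Theorem~\ref{th:proj}. Read $Z$
  starting at $p$, and regard the chords at $v$ as edges at $t$. Apart
  from $vp$, the chords form two ladders, one to each side of $M$. One
  ends on the arc of color $1$ and the other on the two arcs of color
  $3$. Give them these colors. Lay out $M$ with each side free in the
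  color of its ladder, and with the edges at $s$ in color $2$. Close it,
  reverse it, and insert it in the gap before $p$. The edge $vp$ passes
  over $M$ only, and gets color $2$. The new edges stay within the
  original arc of the loop, so they cross no other ladder. By the choice
  of the gap, they cross no edge of $\Delta$ of their color.

  \emph{The central triangles.} Let $xyz$, $\alpha$ and $\beta$ be as
  above, and let $\gamma$ be a third color. By Lemma~\ref{lem:triangle},
  the inside $T$ of the triangle has a layout in which the neighbors of
  $x,y,z$ are free in $\gamma,\alpha,\beta$, respectively. Insert it in
  the reserved gap, and join it to $x,y,z$ in these colors.

  The edges to $x$ pass over $T$ only. An edge from $T$ to $y$ can only
  cross edges that cross $xy$ or are incident to $x$, and likewise for
  $z$. The edges of $\Delta$ at $x$ with color $\alpha$ or $\beta$ stay
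  in the cone on the side away from $T$. The only chord of color
  $\alpha$ at $x$ is $xy$. The other chords of color $\beta$ at $x$
  follow $xz$ in its ladder, so they end between $x$ and $z$ on the side
  away from $T$. Thus no two edges of the same color cross. By
  Lemma~\ref{lem:structure}, all of $G$ has now been placed.
\end{proof}

\section{Toroidal graphs}
\label{sec:torus}

\subsection{Two parallel cycles}

In this section $G$ is a triangulation of the torus, with no assumption
on its edge-width. We identify the homotopy classes of closed curves
with $\mathbb Z^2$, and use the following results of Schrijver.

\begin{theorem}[\cite{Sch93}]
\label{th:schrijver}
There is a norm on $\mathbb R^2$ such that, for $w\in\mathbb Z^2$, the
least number of intersections of $G$ with a closed curve of class $w$
is $\|w\|$. For a primitive vector $e$, the graph $G$ has $k$ disjoint
cycles of class $e$ if and only if $k|\det(e,w)|\le\|w\|$ for all $w$.
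If $G$ has face-width $r$, then it has $\lfloor 3r/4\rfloor$ disjoint
non-contractible cycles.
\end{theorem}

\begin{lemma}
\label{lem:class}
Some nonzero class contains two disjoint cycles of $G$, but not four.
\end{lemma}

\begin{proof}
  Let $K$ be the symmetric convex set of all $x$ such that
  $|\det(x,w)|\le\|w\|$ for all $w$. The face-width is at least three,
  so $2e\in K$ for some primitive $e$. We are done unless $4e\in K$.
  Choose coordinates with $e=(1,0)$. Since $\|e\|\ge3$, duality shows
  that $K$ contains a point $(a,3)$. So it contains the segment with
  ends $(2a/3\pm4/3,2)$, and hence a point $2f$ with $f=(b,1)$ and
  $b\in\mathbb Z$. Take $b$ largest with $2f\in K$. Then $4f\notin K$,
  as otherwise $2(f+e)\in K$.
\end{proof}

\begin{lemma}
\label{lem:cycles}
There are disjoint induced cycles $X,Y$ that divide the torus into two
annuli $\mathcal A,\mathcal B$ such that:
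\begin{itemize}
\item in $\mathcal B$, every vertex of either cycle has a neighbor on
  the other;
\item in $\mathcal A$, the distance between $X$ and $Y$ is at most two.
\end{itemize}
\end{lemma}

\begin{proof}
  We use the class given by Lemma~\ref{lem:class}. A cycle of this
  class that is disjoint from another one can be shortened along its
  chords to an induced cycle of the same class. Let $X_0$ be obtained in
  this way. Peel it on one side, and shorten the next level to an
  induced cycle $Y$. In the annulus on that side, every vertex of $Y$ has
  a neighbor on $X_0$.

  Peel $Y$ in this annulus, and shorten the next level to an induced
  cycle $X$. It stays in the annulus because $X_0$ is induced. Let
  $\mathcal B$ be the part of the annulus between $X$ and $Y$. Every
  vertex of $X$ has a neighbor on $Y$ in $\mathcal B$. Every edge of the
  annulus from $Y$ to $X_0$ must meet $X$, which proves the first item.
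  If the second item failed, peeling twice in $\mathcal A$ would give
  four disjoint cycles in the class.
\end{proof}

\subsection{Two strips}

\begin{theorem}
\label{th:torus}
Every toroidal graph has page number at most four after deleting at
most one vertex. In particular, it has page number at most five.
\end{theorem}

\begin{proof}
  The edges at one vertex fit in one page, so the second statement
  follows from the first. Let $G$ be a triangulation, apply
  Lemma~\ref{lem:cycles}, and direct $X$ and $Y$ in the same way. Call
  an edge between $X$ and $Y$ a \emph{rung}.

  If $\mathcal A$ has no rung, it contains a path $uqv$ from $Y$ to $X$.
  Delete $q$, add an edge $uv$ in its place, and triangulate each of the
  two new faces with a new vertex. The new edge may be parallel to an
  edge of $\mathcal B$, which is harmless since each annulus remains
  simple. So it suffices to find a layout when $\mathcal A$ has a rung.

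  \emph{Splitting $\mathcal A$.} Cutting $\mathcal A$ along a rung $uv$
  gives a disk in which $Y$ runs from $u'$ to $u''$ and $X$ runs from
  $v'$ to $v''$. We can arrange that, in this disk, the only rung at
  $v'$ is $u'v'$, the only rung at $u''$ is $u''v''$, and $v',u''$ have
  no common neighbor.

  Indeed, if a vertex of $X$ has several rungs in $\mathcal A$, take its
  last one. If a vertex of $Y$ has several, take its first one. In both
  cases planarity gives the three conditions. Otherwise any rung
  satisfies the first two, in either direction. The pairs $v',u''$ and
  $u',v''$ cannot both have a common neighbor, since it would be the
  same vertex and would be joined twice to $u$. So one of the two
  directions works.

  Let $A$ be the path that follows $Y$ from $u'$ to the predecessor of
  $u''$, and then follows the link of $u''$ up to the vertex before
  $v''$. Delete $u''$ from the disk and peel $A$ from $v'$ to $v''$. Let
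  $P_X=A'$ and $P_Y=A^*u''$. The only neighbor of $v'$ on $A$ is $u'$.
  So, apart from $uv$, the edges between these paths form a ladder $L$
  between $P_X-v'$ and $P_Y-u''$.

  \emph{Splitting $\mathcal B$.} Let $vk$ be the last rung of
  $\mathcal B$ at $v$. Cut $\mathcal B$ along it, so that $X$ runs from
  $v'$ to $v''$ and $Y$ runs from $k'$ to $k''$. Let $B$ be the path that
  follows the link of $v'$, starting after $k'$, and then follows $X$ to
  $v''$. Delete $v'$ from this disk and peel $B$ from $k'$ to $k''$.

  The vertex $u$ has a rung in $\mathcal B$, so it lies on the next
  level $B'$. If $u=k$, we use the copy $k''$. Let $j$ be the first
  neighbor of $u$ on $B$. Split the ladder between $B^*$ and $B'$ into
  $L_1$, formed by the edges that end before $u$ on $B'$, and the rest
  $L_2$.

  Let $Q_X=v'B^*$. Glue the ends of $B'$ together and cut it at $u$, to
  get a path $Q_Y$ from $u'$ to $u''$. If $k=u$, we regard $k$ as $u'$.
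  Then $L_1$ is a ladder between $Q_X[v',j]-v'$ and $Q_Y[k,u'']-u''$, and
  $L_2$ is a ladder between $Q_X[j,v'']$ and $Q_Y[u',k]$.

  \emph{The layout.} Let $D_X$ be the strip with sides $P_X,Q_X$, and
  $D_Y$ the strip with sides $P_Y,Q_Y$. The graph consists of these
  strips with their poles identified, the three ladders, and $uv$.

  No edge of $D_X-v'$ joins vertices of $Q_X$ on different sides of $j$.
  Indeed, $j$ is not an inner vertex of the base of a cone of $R(B)$, and
  an edge on the other side of $X$ would be a chord of $X$. Similarly,
  $k$ lies on both $Y$ and $Q_Y$, and $Y$ is induced. So no edge of $D_Y$
  joins vertices of $Q_Y$ on different sides of $k$.

  Apply Lemma~\ref{lem:strip} to $D_X$ with $s=v'$ and the vertex $j$,
  and to $D_Y$ with $s=u''$ and the vertex $k$. Close both strips, and
  put $D_Y$ after $D_X$. In the direction of $X$ and $Y$, the sides of
  $D_X$ are increasing and those of $D_Y$ are decreasing. So we can add
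  $L$, $L_1$ and $L_2$ in colors $\pi$, $\alpha$ and $\beta$. The edge
  $uv$ joins the last vertices of the two strips, and we add it in color
  $\omega$.
\end{proof}

\section{Conclusions}

We have shown that the maximum page number is four for
projective-planar graphs, and for locally planar graphs on every
surface. For arbitrary toroidal graphs it is four or five. The proof of
Theorem~\ref{th:torus} deletes no vertex if some class contains two
disjoint cycles but not three. By this remark and
Theorem~\ref{th:local}, a toroidal triangulation that needs five pages
has no such class and has bounded edge-width. We expect that there is
none.

\begin{conjecture}
Every toroidal graph has page number at most four.
\end{conjecture}

The edge-width required in Theorem~\ref{th:local} comes from
Theorem~\ref{th:RS}, and we have not tried to estimate it. We leave
open how it must depend on the genus.

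\end{document}
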